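\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A short proof of the query lower bound\\ for paths in sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G\sim G(n,p)$ with $p=(1+\eps)/n$ be a random graph that can be accessed only through adaptive adjacency queries. Settling a conjecture of Ferber, Krivelevich, Sudakov, and Vieira, it was shown by Ir\v si\v c, Portier, and Versteegen that $\Omega(\frac{q\ell\delta}{p\eps})$ queries are needed to reveal a path of length $\ell\geq\delta/\eps$ with probability $q$, where $\delta\in(0,1]$. We give a short, self-contained proof, which computes only expectations and needs no tool beyond Jensen's inequality. It yields the constant $1/128$, bounds the expected number of queries, and works for all $n\geq 3$ and $\eps\in(0,1]$.
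\end{abstract}

\noindent{\bf AMS Subj.\ Class.\ (2020):} 05C80, 05C85

\section{Introduction}

The \emph{Erd\H{o}s--R\'enyi random graph} $G\sim G(n,p)$ has $n$ labelled vertices, and its pairs of vertices are edges independently with probability $p$. An event holds \emph{with high probability} (\emph{whp}) if it fails with probability $o(1)$ as $n\to\infty$.

Ferber, Krivelevich, Sudakov, and Vieira \cite{FKSV16,FKSV17} asked how much of $G$ one has to inspect in order to find a given structure. In their model, an \emph{adaptive algorithm} tests pairs of vertices for adjacency one at a time, choosing each pair in the light of the earlier answers. It \emph{reveals} a subgraph of $G$ if it has tested all edges of that subgraph.

Each edge costs $1/p$ queries on average, and for Hamilton cycles this is asymptotically the whole cost \cite{FKSV16}. Paths at $p=\frac{1+\eps}{n}$ are more expensive. As noted in \cite{FKSV17}, the depth-first search analysed by Krivelevich and Sudakov \cite{KS} finds long paths at a cost of $O(\frac{1}{p\eps})$ queries per edge. The main result of \cite{FKSV17} is that a path of length $\ell\geq\frac{C}{\eps}\log\frac1\eps$ cannot be found with constant probability without $\Omega(\frac{\ell}{p\eps\log(1/\eps)})$ queries. Its authors conjectured that the logarithm is unnecessary, and Ir\v si\v c, Portier, and Versteegen proved this.

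\begin{theorem}[{\cite[Theorem 1.2]{IPV}}]\label{thm:IPV}
Given $\delta\in(0,1]$ and $q\in[0,1]$, let $\eps>0$ be sufficiently small, let $n$ be sufficiently large, and put $p=\frac{1+\eps}{n}$. Then it takes $\Omega(\frac{q\ell\delta}{p\eps})$ adaptive queries to reveal a path of length $\ell\geq\delta/\eps$ in $G\sim G(n,p)$ with probability at least $q$.
\end{theorem}

Their proof, the only earlier one we know of, has three stages. First, edges near the middle of long paths are counted in labelled trees, using the tail bounds of Addario-Berry, Devroye, and Janson \cite{ADJ} for conditioned Galton--Watson trees. Second, this count is turned into a bound on path packings in $G$. Here the small components and the giant are treated separately, the latter through the structure theorem of Ding, Lubetzky, and Peres \cite{DLP}. Third, following \cite{FKSV17}, the algorithm is run many times on shrinking vertex sets, and pieces of its outputs are assembled into an impossibly large packing in a slightly larger random graph.

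In this paper, we replace these stages by two elementary lemmas. They give Theorem~\ref{thm:IPV} in the following stronger form.

\begin{theorem}\label{thm:main}
Let $n\geq3$, let $\eps,\delta\in(0,1]$ and $q\in[0,1]$, and put $p=\frac{1+\eps}{n}$. If an adaptive algorithm reveals a path of length $\ell\geq\delta/\eps$ in $G\sim G(n,p)$ with probability at least $q$, then its expected number of queries is at least
\[
\frac{q\ell\delta}{128\,p\eps}.
\]
\end{theorem}

As in \cite{IPV}, call an edge \emph{$m$-centred} if it is the middle edge of a path of length $2m-1$. Our first lemma says that for $m=O(1/\eps)$, a given pair is an $m$-centred edge of $G$ with probability $O(p/m^2)$. We prove this directly in $G$, by deleting a vertex and using induction. Our second lemma says that an algorithm which queries a fraction $\rho$ of all pairs can certify at most a fraction $2m\rho$ of the $m$-centred edges, in expectation. The reason is that the unqueried pairs are still random, so they already account for a fraction $1-2m\rho$. Together, the lemmas show that each certified $m$-centred edge costs $\Omega(m/p)$ queries, and Theorem~\ref{thm:main} follows.

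The idea of counting $m$-centred edges is due to \cite{IPV}. From \cite{FKSV17} we take the strategy of comparing the algorithm's output with what $G$ contains in total, and the use of a random relabelling to keep a path away from a sparse set of pairs. Symmetrisation and the independence of unqueried coordinates are also standard in the study of decision trees, see for instance \cite{FKW,OSSS}. Our contribution is to see that a single run of the algorithm suffices, and that neither packings nor the component structure of $G$ are needed.

Although we do not use the packing bound \cite[Theorem 1.3]{IPV}, it also follows quickly from our first lemma.

\begin{theorem}\label{thm:cover}
Fix $\eps,\delta\in(0,1]$. Then whp no family of vertex-disjoint paths of length at least $\delta/\eps$ in $G\sim G(n,\frac{1+\eps}{n})$ covers more than $513\,\eps^2\delta^{-2}n$ vertices.
\end{theorem}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:count} bounds the expected number of centred edges. Theorems~\ref{thm:main} and~\ref{thm:cover} are proved in Sections~\ref{sec:main} and~\ref{sec:cover}. We do not revisit the separate results of \cite{IPV} on random trees.

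\section{Preliminaries}\label{sec:prelim}

All graphs have vertex set $[n]=\{1,\ldots,n\}$. We identify them with their edge sets, which are subsets of the set $[n]^{(2)}$ of all $N=\binom n2$ pairs. The \emph{length} of a path is its number of edges, so a single vertex is a path of length $0$.

Algorithms may use a random seed independent of $G$. We write $S\subset[n]^{(2)}$ for the set of pairs that have been queried when the algorithm stops, and $R=G\cap S$ for the revealed graph. Thus a path is revealed if it is contained in $R$, and the number of queries is at least $|S|$.

We use two elementary inequalities. The first is
\begin{equation}\label{eq:tanh}
1-e^{-t}\leq\frac{2t}{2+t}\qquad\text{for }t\geq0,
\end{equation}
which is a rearrangement of $\tanh(t/2)\leq t/2$. The second is
\begin{equation}\label{eq:exp}
(1-p)^{n-2}\geq e^{-(n-2)p/(1-p)}\geq e^{-np}\qquad\text{for $n\geq3$ and }0\leq p\leq 2/n.
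\end{equation}

\section{The counting lemma}\label{sec:count}

For a graph $H$ and a positive integer $m$, let $X_m(H)$ be the number of $m$-centred edges of $H$, that is, of edges that are the middle edge of some path of length $2m-1$ in $H$. All edges of a path other than the first and last $m-1$ are $m$-centred. Hence
\begin{equation}\label{eq:path}
\text{a path of length $\ell\geq4(m-1)$ has at least $\ell/2$ edges that are $m$-centred.}
\end{equation}

The recursion in the next proof is the one behind Kolmogorov's estimate \cite{Kol} for the survival of a critical branching process. We run it conditionally on the existence of a second path. This gives a product bound for which one would otherwise use the van den Berg--Kesten inequality \cite{BK}.

\begin{lemma}\label{lem:count}
Let $n\geq3$, $\eps\in(0,1]$, $p=\frac{1+\eps}{n}$ and $G\sim G(n,p)$. For every positive integer $m$ with $m-1\leq\frac1{4\eps}$,
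\[
\EE[X_m(G)]\leq\frac{8pN}{m^2}.
\]
\end{lemma}

\begin{proof}
For distinct vertices $u,v$ and integers $a,b\geq0$, let $A_{a,b}$ be the event that $G$ contains two vertex-disjoint paths, one of length $a$ starting at $u$ and one of length $b$ starting at $v$. Its probability $\tau(a,b)$ does not depend on $u$ and $v$, and we have $\tau(a,b)=\tau(b,a)$ and $\tau(0,0)=1$. Put $\lambda=1+\eps$. We claim that
\begin{equation}\label{eq:claim}
\tau(a,b)\leq x_a\,\tau(0,b),\qquad\text{where }x_a=\frac{2\lambda^a}{a+2}.
\end{equation}
Fix $b$, and let $B=A_{0,b}$ be the event that $G-u$ contains a path of length $b$ starting at $v$. Since $A_{a,b}\subset B$, we may assume that $\prob(B)>0$. We use induction on $a$, the case $a=0$ being trivial.

Suppose that \eqref{eq:claim} holds for $a$. Let $W$ be the set of vertices $w\notin\{u,v\}$ for which $G-u$ contains two vertex-disjoint paths, one of length $a$ starting at $w$ and one of length $b$ starting at $v$. As $W$ is empty unless $B$ occurs,
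\[
\EE\big[|W|\,\big|\,B\big]=\frac{\EE[|W|]}{\prob(B)}\leq\frac{(n-2)\,\tau(a,b)}{\tau(0,b)}\leq(n-2)x_a.
\]
The event $A_{a+1,b}$ occurs precisely when $u$ has a neighbour in $W$. Both $W$ and $B$ are determined by $G-u$, which is independent of the pairs containing $u$. The function $s\mapsto1-(1-p)^s$ is increasing and concave, so Jensen's inequality and \eqref{eq:exp} give
\[
\frac{\tau(a+1,b)}{\tau(0,b)}=\EE\big[1-(1-p)^{|W|}\,\big|\,B\big]\leq1-(1-p)^{(n-2)x_a}\leq1-e^{-\lambda x_a}.
\]
By \eqref{eq:tanh}, the right-hand side is at most
\[
\frac{2\lambda x_a}{2+\lambda x_a}=\frac{2\lambda^{a+1}}{a+2+\lambda^{a+1}}\leq x_{a+1},
\]
which proves \eqref{eq:claim}.

Applying \eqref{eq:claim} twice, we get $\tau(a,a)\leq x_a\tau(0,a)=x_a\tau(a,0)\leq x_a^2$. The pair $uv$ is an $m$-centred edge if and only if $uv\in G$ and $A_{m-1,m-1}$ occurs. These two events are independent, because neither of the two paths can use $uv$. Therefore
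\[
\EE[X_m(G)]=pN\,\tau(m-1,m-1)\leq pN\,\frac{4\lambda^{2(m-1)}}{(m+1)^2}\leq\frac{8pN}{m^2},
\]
since $\lambda^{2(m-1)}\leq e^{2\eps(m-1)}\leq e^{1/2}<2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first compare the revealed graph $R$ with the whole of $G$. This step is valid for every edge probability.

\begin{lemma}\label{lem:query}
For every adaptive algorithm run on $G\sim G(n,p)$ and every positive integer $m$,
\[
\EE[X_m(R)]\leq\frac{2m\,\EE[|S|]}{N}\,\EE[X_m(G)].
\]
\end{lemma}

\begin{proof}
Write $\mu=\EE[X_m(G)]$. We begin by showing that every fixed set $F\subset[n]^{(2)}$ satisfies
\begin{equation}\label{eq:delete}
\EE[X_m(G\setminus F)]\geq\Big(1-\frac{2m|F|}{N}\Big)\mu.
\end{equation}
By symmetry, the left-hand side is unchanged if we replace $F$ by $\pi(F)$, where $\pi$ is a uniformly random permutation of $[n]$ independent of $G$. Condition on $G$, and for each $m$-centred edge $e$ choose a path of length $2m-1$ with middle edge $e$. Each edge of this path lies in $\pi(F)$ with probability $|F|/N$. So with probability at least $1-2m|F|/N$ the path avoids $\pi(F)$, in which case $e$ is $m$-centred in $G\setminus\pi(F)$. Summing over $e$ and averaging over $G$ gives \eqref{eq:delete}.

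Now consider the algorithm. By conditioning on its seed, we may assume that it is deterministic. If $(F,H)$ is a possible value of $(S,R)$, then $(S,R)=(F,H)$ holds exactly when $G\cap F=H$, because on all such graphs the algorithm asks the same questions and receives the same answers. This event is independent of $G\setminus F$. Hence we may apply \eqref{eq:delete} conditionally on $(S,R)$ and average, obtaining
\[
\EE[X_m(G\setminus S)]\geq\Big(1-\frac{2m\,\EE[|S|]}{N}\Big)\mu.
\]
Finally, $R$ and $G\setminus S$ are edge-disjoint subgraphs of $G$, and an edge that is $m$-centred in either of them is $m$-centred in $G$. Thus
\[
X_m(R)\leq X_m(G)-X_m(G\setminus S),
\]
and the lemma follows on taking expectations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=\lceil\frac{\delta}{4\eps}\rceil$, so that $m-1\leq\frac1{4\eps}$ and $\ell\geq4(m-1)$. By \eqref{eq:path}, we have $X_m(R)\geq\ell/2$ whenever the algorithm succeeds. Lemmas~\ref{lem:query} and~\ref{lem:count} now give
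\[
\frac{q\ell}{2}\leq\EE[X_m(R)]\leq\frac{2m\,\EE[|S|]}{N}\cdot\frac{8pN}{m^2}=\frac{16p}{m}\,\EE[|S|]\leq\frac{64p\eps}{\delta}\,\EE[|S|].
\]
Hence $\EE[|S|]\geq\frac{q\ell\delta}{128p\eps}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cover}}\label{sec:cover}

To pass from an expectation to a statement that holds whp, we use a special case of the Efron--Stein inequality \cite{ES,Steele}: if adding or deleting one edge changes a graph parameter $Y$ by at most $K$, then $\Var[Y(G)]\leq pNK^2$ for $G\sim G(n,p)$.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Put $p=\frac{1+\eps}{n}$, $k=\lceil\delta/\eps\rceil$ and $m=\lceil\frac{\delta}{4\eps}\rceil$. Let $Y$ be the largest number of vertices covered by a family of vertex-disjoint paths of length at least $k$ in $G$. A path of length $j\geq k$ has at most $2j$ vertices and, by \eqref{eq:path}, at least $j/2$ edges that are $m$-centred. So $Y\leq4X_m(G)$. Since $pN\leq n$, Lemma~\ref{lem:count} yields
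\[
\EE[Y]\leq\frac{32n}{m^2}\leq512\,\eps^2\delta^{-2}n.
\]
Deleting an edge cannot increase $Y$. It splits at most one path of an optimal family into two pieces, and discarding those of length less than $k$ loses at most $2k$ vertices. Hence $\Var[Y]\leq4k^2n$, and by Chebyshev's inequality,
\[
\prob\big(Y>513\,\eps^2\delta^{-2}n\big)\leq\frac{4k^2\delta^4}{\eps^4n}=o(1).\qedhere
\]
\end{proof}

\end{document}
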